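# EXPONENTIAL ERROR RATES OF SHADOW TOMOGRAPHY FOR IID AND NONIID OBSERVATIONS

Claude

*Autonomous unpublished manuscript*

We consider the simultaneous estimation of the expectations of $m$ observables from $n$ quantum systems of arbitrary dimension. We construct one measurement that is accurate to within $\varepsilon$ with probability $1-\delta$ when $n\gtrsim\varepsilon^{-2}(\log^2 m+\log(1/\delta))$. It works for every joint state of the systems under which each sample mean, measured by itself, is sufficiently concentrated. For identical copies, the best previous dimension-free bound was $\varepsilon^{-2}\log m\,\log(m/\delta)$. Our bound shows that the error probability decays at the classical exponential rate, and it is optimal for $\log(1/\delta)\ge\log^2m$. We apply the general result to nonidentical systems, to adversarial corruption and to quantum Markov chains. For chains with mixing time $\tau\ge\log m$, the necessary and sufficient length of a single trajectory is of the order $\tau\varepsilon^{-2}\log(m/\delta)$.

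**1. Introduction.** Let $\mathcal H$ be a finite-dimensional Hilbert space and let $A_1,\dots,A_m$ be known operators on $\mathcal H$ with $0\le A_j\le1$. The shadow tomography problem of Aaronson [1] is to estimate all the numbers $\operatorname{tr}(\rho A_j)$ to within $\varepsilon$, with probability $1-\delta$, from $n$ copies of an unknown state $\rho$. If the operators commute, then the sample means can be measured together. The error probability is then at most $2me^{-2n\varepsilon^2}$, and independence matters only through the concentration of each mean. In general, measuring one mean disturbs the others, and both conclusions are in doubt.

The bounds of Aaronson [1] and of Bădescu and O'Donnell [3] depend on the logarithm of the dimension. Chen, O'Donnell, Pelecanos and Wright [4] improved these, and also obtained the dimension-free bound $\sqrt m/\varepsilon^2$ for fixed $\delta$. Recently Jeronimo, Huang and Liu [12] and Grewal, Pelecanos, Spilecki, Tang and Wright [9] showed that
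$$n\gtrsim\varepsilon^{-2}\log(2m)\log(2m/\delta)\tag{1.1}$$
copies suffice in every dimension. This corresponds to an error exponent of the order $\varepsilon^2/\log m$, and leaves open whether the classical exponent $\varepsilon^2$ can be attained with polylogarithmically many copies. Less is known without identical copies. Fanizza, Quek and Rosati [5] treat nonidentical product states, and Fawzi, Kueng, Markham and Oufkir [6] treat a prediction problem for correlated states, both with bounds that depend on the dimension. We know of no dimension-free polylogarithmic bound for dependent systems.

In this paper we settle both questions. We replace the product in (1.1) by the sum $\log^2(2m)+\log(1/\delta)$, and we replace independence by concentration of the individual means. We do not determine whether the term $\log^2(2m)$ is necessary. For identical copies and fixed $\delta$ our bound has the same order as (1.1), and the gap to the lower bound $\varepsilon^{-2}\log m$ remains open. Like the bound in [12], ours concerns the number of systems only, and not computation.

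The method comes from the theory of posterior contraction of Ghosal and van der Vaart [7]. They bound the numerator of a posterior probability by tests with exponentially small errors and the denominator by the prior mass near the truth, and they need no structure on the joint law beyond this. We take as prior the outcome of a preliminary measurement and weight it by tests. The denominator is now an operator, and dividing by it disturbs the state. The disturbed state is dependent even if the original one was i.i.d. For this reason we need a theorem for noniid observations in order to prove the i.i.d. result.

Several ingredients are borrowed. Our starting measurement follows [12] (see also [9]) in using a minimax reduction and the recovery map of Junge et al. [13]; we extend it to states that are not products. Normalizing a measurement by a polynomial is a form of quantum rewinding [15]. Tests of many hypotheses at once go back to Harrow, Lin and Montanaro [10]. We bound disturbance by conjugating with an exponential, as in [2].

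Section 2 states the general theorem and the two results from which it follows. Sections 3 and 4 treat independent systems and Markov chains. The main proofs are in Section 5.

A scalar added to an operator stands for a multiple of the identity. An *effect* is an operator $B$ with $0\le B\le1$. A *measurement* is a finite family of effects $M_y$, $y\in[0,1]^m$, with sum $1$; under a state $\omega$ its outcome $Y$ equals $y$ with probability $\operatorname{tr}(\omega M_y)$. If $B$ acts on $k$ of $n$ systems, its *symmetrization* $\bar B$ is its average over all ordered choices of $k$ systems. In particular, $\bar A_j$ is the sample mean of $A_j$. We write $\bar A_j^I$ for the mean over a set $I$ of systems and $1\{\cdot\}$ for spectral projections. The letters $c$ and $C$ denote positive universal constants.

**2. General theorem.** The following theorem says that means which can be estimated one at a time can also be estimated together.

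THEOREM 1. *There are universal constants $C$ and $\kappa$ with the following property. Let $0<\varepsilon\le1$, $0<\delta\le1/2$ and*
$$n\ge C\varepsilon^{-2}\bigl(\log^2(2m)+\log(1/\delta)\bigr).\tag{2.1}$$
*Then there is a measurement on $\mathcal H^{\otimes n}$ such that $\Pr_\omega(\|Y-f\|_\infty>\varepsilon)\le\delta$ for every state $\omega$ on $\mathcal H^{\otimes n}$ and every $f\in[0,1]^m$ that satisfy*
$$\max_j\operatorname{tr}\bigl[\omega\,1\{|\bar A_j-f_j|>\varepsilon/100\}\bigr]\le\bigl(\delta/(2m)\bigr)^\kappa.\tag{2.2}$$

The state $\omega$ may be arbitrarily entangled. For each $j$, condition (2.2) concerns only the classical variables obtained by measuring $A_j$ on every system. It can therefore be checked by classical inequalities.

The proof improves a measurement in stages. We use $2m$ signed indices $a=(j,\pm)$, with $A_a=\pm A_j$, $y_a=\pm y_j$ and $f_a=\pm f_j$. For $r\ge0$, put
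$$P_a(t)=1\{\bar A_a>t\},\qquad G(f,r)=\sum_aP_a(f_a+r)=\sum_j1\{|\bar A_j-f_j|>r\}.$$
Call a measurement *$(r,s,u)$-accurate* if, for all $f\in[0,1]^m$, all $a$ and all $t\in\mathbb R$,
$$\sum_{y:\,y_a>t+s}M_y\le e^{-u}+e^{2u}\bigl(G(f,r)+P_a(t)\bigr).\tag{2.3}$$
Thus, on states concentrated within $r$ of some point, the outcome rarely exceeds the sample mean by more than $s$. Comparing the outcome with the sample mean, rather than with $f$, keeps the losses in $s$ summable over the stages.

LEMMA 1. *If $0<\varepsilon\le1$, $L\ge8\log(64m)$ and $n\ge CL^2/\varepsilon^2$, then there is an $(\varepsilon/50,\varepsilon/3,L)$-accurate measurement on $n$ systems.*

THEOREM 2. *Suppose that there is an $(r,s,u)$-accurate measurement on $k$ systems. Let $h\le k$ be a positive even integer, let $0<\Delta\le r/2$, and let $v\ge2u$ satisfy*
$$u\ge8\log(64mv),\qquad h\Delta^2\ge72v^2/u.\tag{2.4}$$
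*Then there is an $(r-2\Delta,s+7\Delta,v)$-accurate measurement on $k+2h$ systems.*

Up to a constant, Theorem 2 raises the exponent $u$ to the geometric mean of $u$ and the classical exponent $h\Delta^2$. The new measurement has the form of a posterior distribution. If $M$ is the given measurement and $\Phi_y$ is a test of the value $y$, then it is a polynomial approximation to
$$W^{-1/2}\,\overline{M_y\otimes\Phi_y}\;W^{-1/2},\qquad W=\sum_y\overline{M_y\otimes\Phi_y}.$$
The accuracy of $M$ plays the part of the prior mass condition: it keeps $W$ close to $1$ on concentrated states.

**3. Independent observations.** Consider states $\rho_1,\dots,\rho_n$, not necessarily equal, and let $f_j=n^{-1}\sum_i\operatorname{tr}(\rho_iA_j)$. We allow the systems to be corrupted before they are measured. Call a channel on $\mathcal H^{\otimes n}$ a *$\gamma$-corruption* if each of its Kraus operators is a sum of operators that act on at most $\gamma n$ systems each. This covers an adversary who knows the states and the measurement and alters any $\gamma n$ systems, possibly choosing them in superposition.

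THEOREM 3. *Let $\omega$ be the image of $\rho_1\otimes\dots\otimes\rho_n$ under a $\gamma$-corruption with $\gamma\le\varepsilon/200$. If (2.1) holds with $C$ sufficiently large, then the measurement of Theorem 1 satisfies $\Pr_\omega(\|Y-f\|_\infty>\varepsilon)\le\delta$.*

PROOF. An operator acting on at most $\gamma n$ systems commutes with the sum of $A_a$ over the remaining systems. It therefore changes $\bar A_a$ by at most $\gamma$. By linearity, every Kraus operator $K$ satisfies $P_a(t+\gamma)K=P_a(t+\gamma)KP_a(t)$, so that
$$\sum_KK^*P_a(t+\gamma)K\le P_a(t).$$
By Hoeffding's inequality for the product state, the left side of (2.2) is at most $2\exp(-2n(\varepsilon/200)^2)$. This is at most $(\delta/(2m))^\kappa$ for large $C$. □

An error of the order $\gamma$ is unavoidable, because changing $\lfloor\gamma n\rfloor$ of the $\rho_i$ can change $f_j$ by $\lfloor\gamma n\rfloor/n$. For the number of systems we have the following classical lower bound.

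LEMMA 2. *Let $\varepsilon\le1/6$ and $\delta\le1/8$. If the $m$ means of every law on $\{0,1\}^m$ can be estimated to within $\varepsilon$ with probability $1-\delta$ from $n$ i.i.d. observations, then $n\ge\log(m/\delta)/(72\varepsilon^2)$.*

PROOF. Let $Q_0$ be uniform, and let $Q_j$ be the product law with the $j$th mean raised to $1/2+3\varepsilon$. The events $E_j$ that the estimate is within $\varepsilon$ of the mean vector of $Q_j$, $0\le j\le m$, are disjoint. Hence $Q_0^n(E_j)\le\delta/m$ for some $j\ge1$, while $Q_j^n(E_j)\ge1-\delta$. The Kullback–Leibler divergence of $Q_j$ from $Q_0$ is at most $36\varepsilon^2$. By data processing,
$$36n\varepsilon^2\ge(1-\delta)\log(m/\delta)-\log2\ge\tfrac12\log(m/\delta).\qquad\square$$

Diagonal states and observables embed this problem in shadow tomography. Taking $\gamma=0$ and $\rho_i=\rho$ in Theorem 3, we obtain the following.

COROLLARY 1. *Shadow tomography is possible in every dimension with $C\varepsilon^{-2}(\log^2(2m)+\log(1/\delta))$ copies. In particular, for $n\ge C\varepsilon^{-2}\log^2(2m)$ the error probability can be made at most $e^{-cn\varepsilon^2}$. If $\varepsilon\le1/6$, $\delta\le1/8$ and $\log(1/\delta)\ge\log^2(2m)$, then the worst-case number of copies is of the exact order $\varepsilon^{-2}\log(1/\delta)$.*

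**4. Markov chains.** Let $\mathcal K$ be a finite-dimensional memory space and let $\Lambda$ be a channel from $\mathcal K$ to $\mathcal H\otimes\mathcal K$. Applying $\Lambda$ to the memory $n$ times, from any initial state, emits $n$ systems in a joint state $\omega$ that is typically entangled. The memory evolves by the channel $\mathcal E=\operatorname{tr}_{\mathcal H}\circ\Lambda$.

We say that the chain has *mixing time at most* $\tau\in\mathbb N$ if $\frac12\|\mathcal E^\tau(\alpha)-\mathcal E^\tau(\alpha')\|_1\le\frac12$ for all states $\alpha,\alpha'$. Then $\mathcal E^\tau$ contracts the trace distance by the factor $1/2$, and there is a unique invariant state $\alpha_*$. We wish to estimate the stationary means $f_j=\operatorname{tr}[(A_j\otimes1)\Lambda(\alpha_*)]$.

The following lemma uses the martingale argument of Glynn and Ormoneit [8].

LEMMA 3. *For $n\ge\tau$ and $t>0$, we have $\operatorname{tr}[\omega\,1\{|\bar A_j-f_j|>t+4\tau/n\}]\le2\exp(-2nt^2/(25\tau))$.*

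PROOF. Measure $A_j$ on every system, and divide the times into residue classes modulo $\tau$. The law of the outcomes $z_1,z_2,\dots$ within one class is the same as when the other systems are discarded. Let $\alpha_l$ be the state of the memory just before the $l$th emission of the class, given $z_1,\dots,z_{l-1}$.

Put $g(\alpha)=\operatorname{tr}[(A_j\otimes1)\Lambda(\alpha)]-f_j$ and $\psi(\alpha)=\sum_{q\ge0}g(\mathcal E^{q\tau}\alpha)$. The function $\psi$ is affine, $|\psi|\le2$, and $\psi(\alpha)-\psi(\mathcal E^\tau\alpha)=g(\alpha)$. Hence the variables
$$z_l-f_j+\psi(\alpha_{l+1})-\psi(\alpha_l)$$
are martingale differences with conditional range at most $5$. For a class of size $n'$, Hoeffding's lemma gives
$$\mathrm E\exp\Bigl(\lambda\sum_l(z_l-f_j)\Bigr)\le\exp(4|\lambda|+25\lambda^2n'/8).$$
By Hölder's inequality over the $\tau$ classes, the corresponding expectation for all $n$ outcomes is at most $\exp(4\tau|\lambda|+25\tau\lambda^2n/8)$. Apply Markov's inequality with $\lambda=\pm4t/(25\tau)$. □

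THEOREM 4. *If $n\ge C\varepsilon^{-2}(\log^2(2m)+\tau\log(2m/\delta))$, then the measurement of Theorem 1 satisfies $\Pr_\omega(\|Y-f\|_\infty>\varepsilon)\le\delta$ for every chain with mixing time at most $\tau$. Conversely, for $\varepsilon\le1/20$ and $\delta\le1/16$, there are observables for which every measurement with this property needs $n\ge c\tau\varepsilon^{-2}\log(2m/\delta)$.*

PROOF. Lemma 3 with $t=\varepsilon/200$ verifies (2.2), which proves the first assertion.

For the second, let the memory hold a draw from a law $Q$ on $\{0,1\}^m$. At each step, emit its value and, with probability $1/\tau$, replace it by a fresh draw. The mixing time is at most $\tau$, because $(1-1/\tau)^\tau\le1/2$. With probability at least $1/2$, the trajectory involves at most $2+2n/\tau$ draws, and this event depends only on the replacement times. Simulating the chain conditionally on this event gives an estimator from that many i.i.d. observations, with error probability at most $2\delta$. Now apply Lemma 2. □

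For $\tau\ge\log(2m)$ the two bounds agree. In this range, at every confidence level, the incompatibility of the observables costs only a constant factor.

**5. Proofs.** We begin with three lemmas that are needed for Theorem 2. A superscript $I$ on $P_a$ or $G$ means that it is formed from the means $\bar A_a^I$.

LEMMA 4. *Let $I$ be a uniformly random set of $k$ out of $n$ systems. For all real $\mu$ and $t$ and all $\Delta>0$,*
$$\mathrm E\,e^{\mu(\bar A_a^I-\bar A_a)}\le e^{\mu^2/(8k)},\qquad \mathrm E\,1\{\pm(\bar A_a^I-\bar A_a)\ge\Delta\}\le e^{-2k\Delta^2}.$$
*Consequently,*
$$\mathrm EP_a^I(t+\Delta)\le P_a(t)+e^{-2k\Delta^2},\qquad \mathrm E\bigl(1-P_a^I(t-\Delta)\bigr)\le1-P_a(t)+e^{-2k\Delta^2}.$$

PROOF. All these operators are diagonal in a product eigenbasis of $A_a$. In that basis, the first two assertions are Hoeffding's bounds for sampling without replacement from $n$ numbers in an interval of length one ([11], Section 6). □

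The next lemma shows that powers of a symmetrized effect move the sample means only slowly.

LEMMA 5. *Let $B$ be an effect on $n-h$ systems, where $h\ge1$, and let $F=\bar B$ be its symmetrization on $n$ systems. Let $T\in\mathbb N$ and $\Delta>0$.*

(i) *For integers $0\le l\le T$, we have $F^lP_a(t+\Delta)F^l\le2P_a(t)+2e^{-h\Delta^2/T}$.*

(ii) *If $F\le q+K\sum_iP_{a_i}(t_i+\Delta)$, where $0\le q\le1/2$ and $K\ge0$, then*
$$F^{2T}\le q^T+4K\sum_i\bigl(P_{a_i}(t_i)+e^{-h\Delta^2/T}\bigr).$$

PROOF. Write $F=\mathrm EB'$, where $B'$ is a randomly placed copy of $B$. The set $I$ of systems not used by $B'$ is a uniform set of size $h$. The operator $\bar A_a^I$ commutes with $B'$ and with $\bar A_a$. Hence, with $D=\bar A_a-\bar A_a^I$,
$$e^{\mu\bar A_a}B'e^{-\mu\bar A_a}=e^{\mu D}B'e^{-\mu D}.$$
For unit vectors $\xi$ and $\eta$, the Cauchy–Schwarz inequality and Lemma 4 give
$$\bigl|\langle\eta,e^{\mu\bar A_a}Fe^{-\mu\bar A_a}\xi\rangle\bigr|\le\bigl(\mathrm E\langle\eta,e^{2\mu D}\eta\rangle\;\mathrm E\langle\xi,e^{-2\mu D}\xi\rangle\bigr)^{1/2}\le e^{\mu^2/(2h)}.$$
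It follows that, for $\mu=h\Delta/T$ and $l\le T$,
$$\bigl\|P_a(t+\Delta)F^l(1-P_a(t))\bigr\|\le e^{-\mu\Delta+l\mu^2/(2h)}\le e^{-h\Delta^2/(2T)}.$$
Thus $\|P_a(t+\Delta)F^l\xi\|\le\|P_a(t)\xi\|+e^{-h\Delta^2/(2T)}$, and (i) follows on squaring.

For (ii), use $F^2\le F$ and (i) to obtain, for $l<T$,
$$F^{2l+2}\le F^lFF^l\le qF^{2l}+2K\sum_i\bigl(P_{a_i}(t_i)+e^{-h\Delta^2/T}\bigr).$$
Iterate this inequality and sum the geometric series. □

We now construct the tests.

LEMMA 6. *Let $h$ be a positive even integer, $T\in\mathbb N$, $K\ge1$, $\Delta>0$ and $\zeta=e^{-h\Delta^2/(2T)}$, and suppose that $K^{-1}+\zeta\le1/2$. For any thresholds $(z_a)$ there is an effect $\Phi$ on $h$ systems such that*
$$1-\Phi\le2TK\sum_a\bigl(1-P_a(z_a)+\zeta\bigr),\tag{5.1}$$
$$\Phi\le(K^{-1}+\zeta)^T+4\zeta+4P_a(z_a-3\Delta)\qquad\text{for every }a.\tag{5.2}$$

PROOF. On $h/2$ systems, define
$$\Psi=\Bigl(1+K\sum_a\bigl(1-P_a(z_a-\Delta)\bigr)\Bigr)^{-1}.$$
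Then $1-\Psi\le K\sum_a(1-P_a(z_a-\Delta))$. Since inversion reverses the operator order, we also have $\Psi\le K^{-1}+P_a(z_a-\Delta)$ for every $a$. By Lemma 4, the symmetrization on $h$ systems satisfies
$$1-\bar\Psi\le K\sum_a\bigl(1-P_a(z_a)+\zeta\bigr),\qquad\bar\Psi\le K^{-1}+\zeta+P_a(z_a-2\Delta).$$
Set $\Phi=\bar\Psi^{2T}$. Then (5.1) follows from $1-x^{2T}\le2T(1-x)$ on $[0,1]$, and (5.2) follows from Lemma 5(ii) with $h/2$ unused systems. □

PROOF OF THEOREM 2. Let $T=\lceil8v/u\rceil$ and $\zeta=e^{-h\Delta^2/(2T)}$. By (2.4),
$$u>33,\qquad T\le9v/u\le v,\qquad64mT\le e^{u/8},\qquad\zeta\le e^{-4v}\le e^{-8u}.\tag{5.3}$$
Let $M$ be the given measurement. For each outcome $y$, let $\Phi_y$ be the test of Lemma 6 with $K=e^{u/2}$ and $z_a=y_a-s-2\Delta$. Let $B_y$ be the symmetrization of $M_y\otimes\Phi_y$ on $k+2h$ systems, and put $F=1-\sum_yB_y$. The effect $F$ is the symmetrization of $\sum_yM_y\otimes(1-\Phi_y)$, so Lemma 5 applies to it with $h$ unused systems.

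We first bound the denominator $1-F$ from below. Let $I$ and $J$ be the sets of systems on which $M$ and $\Phi_y$ act. On the eigenspace where $\bar A_a^J=x$, the projection $1-P_a^J(y_a-s-2\Delta)$ vanishes unless $y_a>(x+\Delta)+s$. Applying (2.3) with $t=x+\Delta$ on each eigenspace gives
$$\sum_yM_y\otimes\bigl(1-P_a^J(y_a-s-2\Delta)\bigr)\le e^{-u}+e^{2u}\bigl(G^I(f,r)+1\{\bar A_a^I>\bar A_a^J+\Delta\}\bigr).$$
By Lemma 4 and $k\ge h$, the symmetrization of $G^I(f,r)$ is at most $G(f,r-\Delta)+2m\zeta$. That of the last indicator is at most $2e^{-h\Delta^2/2}\le2\zeta$. Together with (5.1) and (5.3), this yields
$$F\le4mTe^{u/2}\bigl(e^{-u}+(2m+3)e^{2u}\zeta+e^{2u}G(f,r-\Delta)\bigr)\le e^{-u/4}+e^{3u}G(f,r-\Delta).$$
Since $uT/4\ge2v$, Lemma 5(ii) gives
$$F^{2T}\le e^{-2v}+4e^{3u}\bigl(G(f,r-2\Delta)+2m\zeta\bigr).\tag{5.4}$$

Next we bound the numerator. Fix $a$ and $t$, and let $B$ be the sum of the $B_y$ with $y_a>t+s+7\Delta$. For these $y$, inequality (5.2) and the bound $e^{-u/2}+\zeta\le e^{-u/4}$ give $\Phi_y\le e^{-2v}+4\zeta+4P_a^J(t+2\Delta)$. Sum against $M_y$ and symmetrize to obtain
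$$B\le e^{-2v}+8\zeta+4P_a(t+\Delta).\tag{5.5}$$

Finally we normalize. Write $(1-x)^{-1/2}=\sum_lc_lx^l$, where $1=c_0\ge c_1\ge\dots>0$, and let $p(x)=\sum_{l<2T}c_lx^l$. Because the coefficients decrease, $1-x^{2T}\le p(x)\sqrt{1-x}\le1$ on $[0,1]$. Hence
$$0\le1-p(F)^2(1-F)\le2F^{2T}.$$
Define $M_y'=p(F)B_yp(F)$, and add the remainder $1-p(F)^2(1-F)$ to one arbitrary outcome. This is a measurement. By the Cauchy–Schwarz inequality, (5.5) and Lemma 5(i) with $2T$ in place of $T$,
$$p(F)Bp(F)\le2T\sum_{l<2T}F^lBF^l\le4T^2\bigl(e^{-2v}+16\zeta+8P_a(t)\bigr).$$
Adding twice (5.4) for the remainder, we find that
$$\sum_{y_a>t+s+7\Delta}M'_y\le(2+4T^2)e^{-2v}+(16me^{3u}+64T^2)\zeta+8e^{3u}G(f,r-2\Delta)+32T^2P_a(t).$$
By (5.3) and $v\ge2u$, each of the first two terms is at most $e^{-v}/2$. The last two coefficients are at most $e^{4u}\le e^{2v}$. This is (2.3) with the asserted parameters. □

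The proof of Lemma 1 needs two further lemmas. For a positive definite $R$, let
$$\Gamma_R(Z)=\int_0^\infty(R+x)^{-1}Z(R+x)^{-1}\,dx.$$
This map preserves positivity, is self-adjoint for the trace inner product, and satisfies $\Gamma_R(R)=1$. Lieb's triple matrix inequality [14] states that, for positive definite $R_1,R_2,R_3$,
$$\operatorname{tr}\exp(\log R_1-\log R_2+\log R_3)\le\operatorname{tr}\bigl[R_1\Gamma_{R_2}(R_3)\bigr].$$
Let $D(\sigma\|R)=\operatorname{tr}\sigma(\log\sigma-\log R)$ denote the relative entropy.

LEMMA 7. *Let $\sigma$ and $R$ be positive definite states on a product of two spaces, with first marginals $\sigma'$ and $R'$. Let $g$ be positive definite on the second space. Then*
$$D(\sigma\|R)-D(\s'\|R')\ge\operatorname{tr}[\sigma(1\otimes\log g)]-\log\operatorname{tr}\bigl[R\,(\Gamma_{R'}(\sigma')\otimes g)\bigr],$$
*where $\s'$ stands for $\sigma'$.*

PROOF. Let $H=\log R-\log(R'\otimes1)+\log(\sigma'\otimes g)$. The left side minus the first term on the right equals $\operatorname{tr}\sigma(\log\sigma-H)$. This is at least $-\log\operatorname{tr}e^H$, because relative entropy is nonnegative. Apply Lieb's inequality, noting that $\Gamma_{R'\otimes1}(\sigma'\otimes g)=\Gamma_{R'}(\sigma')\otimes g$. □

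LEMMA 8. *Let $L\ge8\log(64m)$, $r\ge0$ and $0<\Delta\le1$. Put $b=\lceil5/\Delta^2\rceil$, $N=\lceil500L\rceil$ and $k=2Nb$. There is a measurement on $k$ systems such that, for all $f\in[0,1]^m$ and all $j$,*
$$\sum_{y:\,|y_j-f_j|>8r+17\Delta}M_y\le\frac1{100}+e^LG(f,r).\tag{5.6}$$

PROOF. Take the outcomes in a fixed finite $\Delta$-net of $[0,1]^m$ for the maximum norm. Call $(\omega,f,j)$ admissible if $\omega$ is a positive definite, permutation invariant state with $\operatorname{tr}[\omega G(f,r)]\le e^{-L}$.

It suffices to find a measurement for which the event in (5.6) has probability at most $1/100$ at every admissible triple. Indeed, its symmetrization then satisfies (5.6) in every positive definite state, and hence as an operator inequality. The measurements form a compact convex set, on which these probabilities are linear. By the minimax theorem and the finite intersection property, it therefore suffices to bound the average probability under an arbitrary finitely supported prior, using a measurement that may depend on the prior.

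Let the prior give mass $\pi_x>0$ to $(\omega_x,f^x,j_x)$. Divide the first $k/2$ systems into $N$ groups of size $b$. Let $\omega_{x,i}$ be the marginal of $\omega_x$ on the first $i$ groups, and let $R_i=\sum_x\pi_x\omega_{x,i}$. Choose $i$ uniformly from $\{0,\dots,N-1\}$ and measure the first $i$ groups with the effects $\Gamma_{R_i}(\pi_x\omega_{x,i})$, which sum to $1$. If the result is $X'$, report the point of the net nearest to $f^{X'}$. With $X\sim\pi$ the true index and $r'=r+2\Delta$, we must show that
$$\Pr\bigl(|f^{X}_{j_X}-f^{X'}_{j_X}|>8r'\bigr)\le1/100.\tag{5.7}$$

We first record a substitute for independence. Let $J$ be group $i+1$, and put $V_x=1\{|\bar A_j^J-f_j^x|>r'\}$, $\beta=2e^{-10}$ and $\eta=3e^{-L}$. For every $j$, every $x$ and every $Z\ge0$ on the first $i$ groups,
$$\operatorname{tr}[\omega_{x,i+1}(Z\otimes V_x)]\le\beta\operatorname{tr}(\omega_{x,i}Z)+\eta\|Z\|.\tag{5.8}$$
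To see this, let $I$ be the second half of the systems. By permutation invariance, $J$ may be replaced by a uniform subset of $I$ of size $b$. By Lemma 4, the average of $V_x$ is then at most $\beta+1\{|\bar A_j^I-f_j^x|>r+\Delta\}$. By invariance and Lemma 4 again, the last projection has expectation at most $e^{-L}+2e^{-k\Delta^2}\le\eta$ under $\omega_x$. This proves (5.8).

Partition the line into intervals of length $8r'$, with a uniformly random shift, and give them independent fair colours from $\{0,1\}$. Call a point *safe* if it is farther than $r'$ from all endpoints. Two points more than $8r'$ apart are both safe and differently coloured with probability at least $1/4$. The measurement does not depend on the colouring. Hence (5.7) follows if, for every fixed colouring, the probability $\theta$ that $f^X_{j_X}$ and $f^{X'}_{j_X}$ are safe and differently coloured is at most $1/400$.

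Fix a colouring, an index $j$ and a colour. Let $E$ be the set of $x$ such that $j_x=j$ and $f_j^x$ is safe and has that colour. Let $E'$ be the set of all $x$ such that $f_j^x$ is safe and has the other colour. Suppose that $p=\pi(E)>0$, and put
$$\sigma_i=p^{-1}\sum_{x\in E}\pi_x\omega_{x,i},\qquad Z_i=\Gamma_{R_i}(\sigma_i),\qquad d_i=D(\sigma_i\|R_i).$$
Since $\sigma_i\le R_i/p$, we have $0\le Z_i\le1/p$ and $d_N\le\log(1/p)$. Also $d_0=0$. By the self-adjointness of $\Gamma_{R_i}$,
$$\pi_x\operatorname{tr}(\omega_{x,i}Z_i)=\Pr(X'=x\mid X\in E,\,i).$$

Let $U$ be the spectral projection of $\bar A_j^J$ on the points of the other colour. Then $U\le V_x$ for $x\in E$, and $1-U\le V_x$ for $x\in E'$. Hence (5.8) gives $\operatorname{tr}[\sigma_{i+1}(1\otimes U)]\le\beta+\eta$ and
$$\operatorname{tr}[R_{i+1}(Z_i\otimes U)]\ge(1-\beta)\Pr(X'\in E'\mid X\in E,\,i)-\eta/p.$$
Apply Lemma 7 with $g=1-U/2$. Using $\operatorname{tr}(R_iZ_i)=1$ and $-\log(1-x)\ge x$, we obtain
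$$(1-\beta)\Pr(X'\in E'\mid X\in E,\,i)\le2(d_{i+1}-d_i)+2(\beta+\eta)+\eta/p.$$
Average over $i$, so that the $d_i$ telescope. Then multiply by $p$ and sum over the at most $2m$ disjoint sets $E$. Since $\sum p\log(1/p)\le\log(2m+1)\le L/8$, the result is
$$(1-\beta)\theta\le\frac{L}{4N}+2\beta+(2m+2)\eta<\frac1{1000}.$$
Thus $\theta\le1/400$, as required. □

PROOF OF LEMMA 1. Apply Lemma 8 with $\Delta=\varepsilon/200$ and $r=5\Delta$. Let $\nu$ be an odd integer in $[L,L+2]$. For large $C$ we have $n\ge\nu k$. Perform the measurement of Lemma 8 on $\nu$ disjoint blocks $I_1,\dots,I_\nu$, chosen uniformly at random, and report the coordinatewise median.

Fix $f$, $j$ and the blocks, and let $E_i$ be the effect on the left side of (5.6) for block $i$. These effects act on different tensor factors. By induction on the size of $S\subset\{1,\dots,\nu\}$,
$$\prod_{i\in S}E_i\le100^{-|S|}+e^L\sum_{i\in S}G^{I_i}(f,5\Delta).$$
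If the $j$th median is farther than $57\Delta$ from $f_j$, then so are at least half of the block estimates. Sum over the at most $2^\nu$ sets $S$ of size $\lceil\nu/2\rceil$, and average over the blocks using Lemma 4. The resulting measurement satisfies
$$\sum_{y:\,|y_j-f_j|>57\Delta}M_y\le5^{-\nu}+2^\nu\nu e^L\bigl(G(f,4\Delta)+2me^{-2k\Delta^2}\bigr)\le e^{-L}+e^{2L}G(f,4\Delta),$$
because $L>33$ and $k\Delta^2\ge5000L$.

If $t\ge f_a-4\Delta$, this implies (2.3) with $r=4\Delta$, $s=61\Delta$ and $u=L$. If $t<f_a-4\Delta$, then $G(f,4\Delta)+P_a(t)\ge1$ and (2.3) is trivial. Finally, $4\Delta=\varepsilon/50$ and $61\Delta\le\varepsilon/3$. □

PROOF OF THEOREM 1. Let $w=150\log(2m/\delta)$ and $L=8\log(64mw)$. Then $w\ge2L$. Since $L^2$ is bounded by a multiple of $\log^2(2m)+w$, condition (2.1) makes $n\varepsilon^2$ larger than any prescribed multiple of $L^2+w$ when $C$ is large.

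Define
$$w_l=w\,8^{-l}\,2^{1-2^l},\qquad l=0,1,\dots,$$
so that $w_0=w$ and $w_l^2/w_{l+1}=16\cdot8^{-l}w$. Let $l_*\ge1$ be the first index with $w_{l_*}<2L$. Put $u_l=w_l$ for $l<l_*$ and $u_{l_*}=L$. For $l<l_*$ we then have
$$u_l\ge2u_{l+1},\qquad u_{l+1}\ge L\ge8\log(64mu_l),\qquad u_l^2/u_{l+1}\le32\cdot8^{-l}w.$$

For $l<l_*$, let $\Delta_l=2^{-l}\varepsilon/400$, and let $h_l$ be an even integer between $2^{-l}n/16$ and $2^{-l}n/8$. Such an integer exists, because $2^{-l}n$ exceeds a large multiple of $w_l\ge2L$. For large $C$,
$$h_l\Delta_l^2\ge c\,8^{-l}n\varepsilon^2\ge72u_l^2/u_{l+1}.$$

Apply Lemma 1 on $n-2\sum_lh_l\ge n/2$ systems. Then apply Theorem 2 successively for $l=l_*-1,\dots,0$, with $(h,\Delta,u,v)=(h_l,\Delta_l,u_{l+1},u_l)$. Since $\sum_l\Delta_l\le\varepsilon/200$, the radius $r$ stays at least $\varepsilon/100$ and $s$ stays below $\varepsilon/2$. We obtain an $(\varepsilon/100,\varepsilon/2,w)$-accurate measurement on $n$ systems.

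Take $t=f_a+\varepsilon/100$ in (2.3), note that $P_a(t)\le G(f,\varepsilon/100)$, and sum over $a$. This gives
$$\Pr\nolimits_\omega(\|Y-f\|_\infty>\varepsilon)\le2m\bigl(e^{-w}+2e^{2w}\operatorname{tr}[\omega G(f,\varepsilon/100)]\bigr).$$
With $\kappa=450$, condition (2.2) bounds the trace by $me^{-3w}$. The right side is then at most $6m^2e^{-w}\le\delta$. □
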